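\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\LDS}{\mathrm{LDS}}
\newcommand{\FL}{F_{\mathrm{LSKV}}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\prob}[1]{\mathbf{P}\left(#1\right)}
\newcommand{\mean}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\cv}{\underset{n\to\infty}{\longrightarrow}}

\title{A short proof of the limit shape for\\ conjugation-invariant random permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give an elementary proof of Dubach's theorem that the Vershik--Kerov--Logan--Shepp
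limit shape is universal among conjugation-invariant random permutations.
We cut the permutation into blocks of consecutive positions, and write the size of its
largest union of $k$ decreasing subsequences as a maximum of subexponentially many sums
over the blocks. The mean of each sum hardly depends on the cycle type, so the bounded
differences inequality and a union bound finish the proof.
For Robinson--Schensted shapes, this also yields an explicit error bound, uniform in the cycle type.
For longest decreasing subsequences, a single cut recovers the $2\sqrt n$ asymptotic
and its tail estimates.
\end{abstract}

\section{Introduction}

\subsection{Conjugation-invariant random permutations}

A random permutation $\tau$ of $[n]:=\{1,\dots,n\}$ is \emph{conjugation-invariant} if its law
is preserved by every map $\tau\mapsto\rho\tau\rho^{-1}$, where $\rho$ belongs to the symmetric
group $\Sym_n$. Let $t_p$ count the cycles of length $p$ in $\tau$. Following \cite{D24}, we call
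$t=(t_1,\dots,t_n)$ the \emph{cycle type} of $\tau$, and call $\tau$ a \emph{$t$-cyclic} permutation.
The conjugation-invariant laws are the mixtures of uniform laws on $t$-cyclic permutations.

Dubach \cite{D24} showed that, once fixed points are discarded, the cycle type has no
first order effect on decreasing subsequences. This note gives shorter proofs of two forms
of that statement.

\begin{description}
\item[Robinson--Schensted shape.]
The limit shape found by Logan and Shepp \cite{LS77} and by Vershik and Kerov \cite{VK77} for
uniform permutations is valid in every conjugacy class without fixed points. This was conjectured
by Kammoun \cite{K23} and proved in \cite{D24} through the variational theory of
Sj\"ostrand \cite{S23}. It is our main subject, see Section~\ref{sec:resRS}. Apart from the
classical theorem for uniform permutations, the only result we need is the bounded differences inequality.

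\item[Longest decreasing subsequences.]
In the same classes, the longest decreasing subsequence has length about $2\sqrt n$, with
exponential tail bounds. This finer statement is the subject of Section~\ref{sec:resLDS}.
\end{description}

We do not revisit the results of \cite{D24} on increasing subsequences, records and patterns.

\subsection{A coupling on blocks}

Our starting point is that, on a small set of positions, all conjugation-invariant permutations
with few fixed points look alike. The next lemma is a discrete counterpart of the uniformity away from
the diagonal observed in \cite[Lemmas~3.3 and~3.4]{D24}.

\begin{lem}\label{lem:coupling}
Let $\pi$ be a conjugation-invariant random permutation of $[n]$, and let $B\subseteq[n]$ satisfy
$|B|\le n/2$. One can couple $\pi$ with a uniformly random injection $\iota_B:B\to[n]\setminus B$
so that $\iota_B(i)=\pi(i)$ for every $i\in B$ with $\pi(i)\notin B$.
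\end{lem}

\begin{proof}
Given $\pi$, choose $\iota_B$ uniformly among the injections $B\to[n]\setminus B$ that satisfy the
constraint. There is at least one, since $|B|\le n-|B|$.
Let $\rho\in\Sym_n$ fix each point of $B$. On $B$ we have $\rho\pi\rho^{-1}=\rho\pi$, so
$\iota\mapsto\rho\iota$ is a bijection from the injections allowed for $\pi$ to those allowed for
$\rho\pi\rho^{-1}$. By conjugation-invariance, $\rho\iota_B$ and $\iota_B$ have the same law.
These permutations $\rho$ act transitively on the injections $B\to[n]\setminus B$, so this law is uniform.
\end{proof}

The lemma says nothing about the joint law of several blocks, which can be far from a product
(think of involutions). We will only add up expectations over blocks, so this joint law is never needed.

\subsection{Notation}\label{sec:notation}

A \emph{word} on $B\subseteq[n]$ is a map $w:B\to[n]$. A real function $f$ of words, or of permutations,
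is called \emph{Lipschitz} if $\abs{f(w)-f(w')}\le\abs{\{i:w(i)\ne w'(i)\}}$ for all $w,w'$.

If $\tau\in\Sym_n$ has cycle type $t$, we set $\check n:=n-t_1$, and let $\check\tau\in\Sym_{\check n}$ be
obtained by deleting the fixed points and relabeling the other points in increasing order.
Its cycle type is $\check t:=(0,t_2,t_3,\dots)$. Each $\check t$-cyclic permutation comes from exactly
$\binom{n}{t_1}$ permutations of type $t$. Hence if $\tau$ is uniform $t$-cyclic, then $\check\tau$ is
uniform $\check t$-cyclic.

\section{Results: universality by comparison}

\subsection{Robinson--Schensted shape}\label{sec:resRS}

For $\tau\in\Sym_n$ and $x\ge0$, let $\LDS_x(\tau)$ be the largest cardinality of a union of
$\lfloor x\rfloor$ subsets of $[n]$, possibly empty, on each of which $\tau$ is decreasing.
By Greene's theorem \cite{G74}, this is the total length of the first $\lfloor x\rfloor$ columns of the
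Young diagram that the Robinson--Schensted correspondence attaches to $\tau$.
The classical limit shape theorem (see also \cite[Chapter~1]{R15}) can therefore be stated as follows.

\begin{theorem}[\cite{LS77,VK77}]\label{th:LSKV}
There is a function $\FL:[0,\infty)\to[0,1]$ such that, if $\sigma_n$ is uniform in $\Sym_n$, then
$\frac1n\LDS_{r\sqrt n}(\sigma_n)$ converges to $\FL(r)$ in probability for every $r\ge0$.
\end{theorem}

Here $\FL(r)$ is the area under the limit curve between the abscissas $0$ and $r$; we will not need
a formula for it. The same limit was obtained for uniform involutions by M\'eliot \cite{M11}, and for
conjugation-invariant permutations with $o(n)$ cycles by Kammoun \cite{K18}.
The general case, conjectured in \cite[Conjectures~6 and~7]{K23}, is due to Dubach.

\begin{theorem}[{\cite[Theorem~2.7]{D24}}]\label{th:main}
Let $\tau_n\in\Sym_n$ be uniform $t^{(n)}$-cyclic, where $(t^{(n)})$ is any sequence of cycle types
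with $t_1^{(n)}=0$. For every $r\ge0$, we have in probability:
\[
\frac1n\LDS_{r\sqrt n}(\tau_n)\cv\FL(r).
\]
\end{theorem}

\begin{cor}[{\cite[Corollary~2.8]{D24}}]\label{cor:main}
Let $\tau_n\in\Sym_n$ be conjugation-invariant, and assume that its number $\check n$ of non-fixed points
tends to infinity in probability. For every $r\ge0$, we have in probability:
\[
\frac1{\check n}\LDS_{r\sqrt{\check n}}(\tau_n)\cv\FL(r).
\]
\end{cor}

We deduce both statements from a non-asymptotic comparison with uniform permutations, which
appears to be new.

\begin{prop}\label{prop:compare}
Let $\tau\in\Sym_n$ be uniform $t$-cyclic with $t_1=0$, and let $\sigma$ be uniform in $\Sym_n$, the two
being coupled in any way. For all integers $k\ge0$ and $1\le m\le n/2$:
\[
\prob{\big|\LDS_k(\tau)-\LDS_k(\sigma)\big|>4m}\le 4\,(n+1)^{kn/m}\exp\left(-\frac{m^2}{18n}\right).
\]
\end{prop}

For $k=O(\sqrt n)$, it shows that the two quantities differ by at most $4n^{5/6}\log n$ with
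probability tending to $1$.

It is worth comparing the two methods. In \cite{D24}, the permutation is encoded by a planar point
process, which is approximated by Poisson processes on rectangles avoiding the diagonal. The limit is
then identified as the value of the variational problem of \cite{S23}. This involves a local limit on
parallelograms, a compactness argument for doubly increasing functions, and a covering and patching construction.

We never identify the limit. We cut $[n]$ into blocks of length $m$, and record the heights at which
$k$ decreasing subsequences pass from one block to the next. Recording such heights and taking a union
bound is the method of Deuschel and Zeitouni \cite{DZ95} for a single subsequence, and \cite{D24} also uses
it in that case. Our observation is that it works for $k\asymp\sqrt n$ subsequences at once, with no
knowledge of what a block contributes. Indeed, for $m$ proportional to $n$ there are only
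$e^{O(\sqrt n\log n)}$ choices of heights, while for each choice a deviation of order $n$ has
probability $e^{-cn}$.

The proofs are given in Section~\ref{sec:proofRS}.

\subsection{Longest decreasing subsequences}\label{sec:resLDS}

Write $\LDS:=\LDS_1$, and let $L_\ell$ be distributed as $\LDS$ of a uniform element of $\Sym_\ell$.
The large deviation theorems \cite[Theorem~1]{DZ99} and \cite[Theorem~2]{S98} imply that for
$0<x<2<y$ there is $c>0$ such that, for all large $\ell$:
\begin{equation}\label{eq:LDP}
\prob{L_\ell<x\sqrt\ell}\le e^{-c\ell}\qquad\text{and}\qquad\prob{L_\ell>y\sqrt\ell}\le e^{-c\sqrt\ell}.
\end{equation}
The $2\sqrt n$ asymptotic was extended to involutions in \cite{BR01}, to permutations with few cycles
in \cite{K18}, and to all cycle types by Dubach.

\begin{theorem}[{\cite[Theorem~2.1 and Corollary~2.2]{D24}}]\label{th:LDS}
For every $\delta>0$ there are $c_\delta,n_\delta>0$ such that, whenever $\tau\in\Sym_n$ is uniform
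$t$-cyclic and $\check n\ge n_\delta$:
\[
\prob{\LDS(\tau)<2(1-\delta)\sqrt{\check n}}\le e^{-c_\delta\check n}
\qquad\text{and}\qquad
\prob{\LDS(\tau)>2(1+\delta)\sqrt{\check n}}\le e^{-c_\delta\sqrt{\check n}}.
\]
Consequently, under the assumptions of Corollary~\ref{cor:main}, $\LDS(\tau_n)/(1+\sqrt{\check n})$
tends to $2$ in probability and in $L^q$ for every $q\ge1$.
\end{theorem}

\begin{rem}
The threshold $n_\delta$ is left implicit in \cite{D24}. It is needed for the first bound, as the
case $n=\check n=2$, $\delta=1/4$ shows.
\end{rem}

Proposition~\ref{prop:compare} is too coarse at this scale. In \cite{D24}, the lower tail is obtained
by cutting at the midpoint, and the upper tail by means of two nested grids. We show in
Section~\ref{sec:proofLDS} that one cut, placed where the subsequence crosses the diagonal, gives both.

\section{A concentration property}

We use the bounded differences inequality \cite[Lemma~1.2]{McD89}: if $Z$ is a function of $n$
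independent random variables, and changing any one of them changes $Z$ by at most $b$, then
$\prob{\abs{Z-\mean Z}\ge x}\le2\exp(-2x^2/(nb^2))$ for all $x>0$.
The following consequence is a standard variant of Maurey's inequality \cite{M79}.

\begin{lem}\label{lem:conc}
Let $\pi$ be uniform in $\Sym_n$ or in one of its conjugacy classes, and let $G:\Sym_n\to\mathbb R$ be
Lipschitz. For all $x>0$:
\[
\prob{\big|G(\pi)-\mean{G(\pi)}\big|\ge x}\le2\exp\left(-\frac{x^2}{18n}\right).
\]
\end{lem}

\begin{proof}
Let $A_1,\dots,A_n$ be independent, with $A_i$ uniform in $[i]$. The product of transpositions
$\sigma:=(1\;A_1)(2\;A_2)\cdots(n\;A_n)$, where $(i\;i)$ is the identity, is uniform in $\Sym_n$:
this is the Fisher--Yates shuffle. We may thus take $\pi=\sigma$, or $\pi=\sigma s\sigma^{-1}$ for a fixed
element $s$ of the class.

Replacing $A_i$ with $A_i'$ turns $\sigma$ into $\gamma\sigma$, where $\gamma$ is conjugate to
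$(i\;A_i')(i\;A_i)$ and so moves at most three points. In the first case, $\pi$ changes in at most three
positions. In the second case, $\pi$ becomes $\gamma\pi\gamma^{-1}$, which agrees with $\pi$ at $u$ as soon
as $\gamma$ fixes $u$ and $\pi(u)$. It therefore changes in at most six positions.
Apply the bounded differences inequality with $b=6$.
\end{proof}

\section{Proofs of the results on the limit shape}\label{sec:proofRS}

\begin{proof}[Proof of Proposition~\ref{prop:compare}]
Cut $[n]$ into $K:=\lceil n/m\rceil$ consecutive intervals $B_1,\dots,B_K$ of length at most $m$.
Let $\pi$ stand for either $\tau$ or $\sigma$.

\medskip\noindent\textbf{Decomposition into blocks:}
Call \emph{schedule} an array of integers $h=(h_{a,j})_{1\le a\le k,\,0\le j\le K}$ such that
\[
n=h_{a,0}\ge h_{a,1}\ge\dots\ge h_{a,K}=0\qquad\text{for each }a.
\]
The set $\HH$ of schedules satisfies $|\HH|\le(n+1)^{k(K-1)}\le(n+1)^{kn/m}$.
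For $h\in\HH$ and a word $w$ on $B_j$, let $f_{h,j}(w)$ be the maximum of $|S_1\cup\dots\cup S_k|$ over
all subsets $S_1,\dots,S_k$ of $B_j$ such that, for each $a$,
\[
w\text{ is strictly decreasing on }S_a\qquad\text{and}\qquad w(S_a)\subseteq(h_{a,j},\,h_{a,j-1}].
\]
If some letters of $w$ are modified, removing their positions from the sets $S_a$ keeps these conditions
true. Hence $f_{h,j}$ is Lipschitz, and so is the function $G_h$ in the following identity:
\begin{equation}\label{eq:max}
\LDS_k(\pi)=\max_{h\in\HH}G_h(\pi),\qquad\text{where}\quad G_h(\pi):=\sum_{j=1}^Kf_{h,j}\big(\pi|_{B_j}\big).
\end{equation}
To prove ``$\ge$'', fix $h$ and choose optimal sets in each block. For each $a$, the $K$ sets with index $a$
concatenate into a decreasing subsequence, because the intervals $(h_{a,j},h_{a,j-1}]$ move down as $j$ increases.
To prove ``$\le$'', take decreasing subsequences $T_1,\dots,T_k\subseteq[n]$ realizing $\LDS_k(\pi)$.
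Set $h_{a,0}:=n$, and for $j\ge1$ let $h_{a,j}$ be the largest value of $\pi$ on
$T_a\cap(B_{j+1}\cup\dots\cup B_K)$, or $0$ if this set is empty. Then $h$ is a schedule, and the sets
$S_a:=T_a\cap B_j$ satisfy the conditions defining $f_{h,j}(\pi|_{B_j})$. Summing over $j$ gives
$G_h(\pi)\ge\LDS_k(\pi)$.

\medskip\noindent\textbf{Comparison of the means:}
The value $\sigma(i)$ is uniform in $[n]$, and by conjugation-invariance $\tau(i)$ is uniform in
$[n]\setminus\{i\}$. In both cases $\prob{\pi(i)\in B_j}\le m/n$ for $i\in B_j$.
In the coupling of Lemma~\ref{lem:coupling}, the words $\pi|_{B_j}$ and $\iota_{B_j}$ thus differ in at most
$|B_j|\,m/n$ positions on average. Since $f_{h,j}$ is Lipschitz, summing over $j$ yields
\begin{equation}\label{eq:mean}
\big|\mean{G_h(\pi)}-\mu_h\big|\le m,\qquad\text{where}\quad\mu_h:=\sum_{j=1}^K\mean{f_{h,j}(\iota_{B_j})}.
\end{equation}
The number $\mu_h$ is defined in terms of uniform injections only, so it is the same for $\tau$ and for $\sigma$.

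\medskip\noindent\textbf{Union bound:}
By Lemma~\ref{lem:conc}, outside an event of probability at most $4|\HH|e^{-m^2/(18n)}$ we have
$\abs{G_h(\pi)-\mean{G_h(\pi)}}\le m$ for every $h\in\HH$ and for both choices of $\pi$.
Then \eqref{eq:max} and \eqref{eq:mean} show that $\LDS_k(\tau)$ and $\LDS_k(\sigma)$ are both within $2m$
of $\max_h\mu_h$, hence within $4m$ of each other.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
For large $n$, apply Proposition~\ref{prop:compare} with $k=\lfloor r\sqrt n\rfloor$ and
$m=\lfloor n^{5/6}\log n\rfloor$. Since
\[
\frac{kn}{m}\log(n+1)=O\big(n^{2/3}\big)\qquad\text{and}\qquad\frac{m^2}{n}\sim n^{2/3}(\log n)^2,
\]
the bound tends to $0$. As $m=o(n)$, it follows that $\frac1n\big(\LDS_k(\tau_n)-\LDS_k(\sigma_n)\big)\to0$
in probability, where $\sigma_n$ is uniform in $\Sym_n$. We conclude with Theorem~\ref{th:LSKV}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
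We remove the fixed points, as in \cite{K23,D24}. No two of them belong to the same decreasing
subsequence, so for every permutation $\tau$ and $x\ge0$:
\begin{equation}\label{eq:fixed}
0\le\LDS_x(\tau)-\LDS_x(\check\tau)\le x.
\end{equation}
Fix $\epsilon>0$. For $N\ge2$, let $p_N$ be the maximum of
$\mathbf P\big(|N^{-1}\LDS_{r\sqrt N}(\pi)-\FL(r)|>\epsilon\big)$, where $\pi$ is uniform in a conjugacy class of
$\Sym_N$ without fixed points. Theorem~\ref{th:main}, applied to maximizing classes, gives $p_N\to0$.
Given the cycle type of $\tau_n$, the permutation $\check\tau_n$ is uniform in such a class of $\Sym_{\check n}$
(Section~\ref{sec:notation}). For $N_0\ge\max(2,r^2/\epsilon^2)$, we deduce from \eqref{eq:fixed} that
\[
\prob{\check n<N_0\ \text{ or }\ \abs{\frac1{\check n}\LDS_{r\sqrt{\check n}}(\tau_n)-\FL(r)}>2\epsilon}
\le\prob{\check n<N_0}+\sup_{N\ge N_0}p_N.
\]
Let $n\to\infty$, and then $N_0\to\infty$.
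\end{proof}

\section{Proof of the result on longest decreasing subsequences}\label{sec:proofLDS}

\begin{proof}[Proof of Theorem~\ref{th:LDS}]
For the two tail bounds we may assume that $\delta<1$ and, by \eqref{eq:fixed} and after halving $\delta$,
that $t_1=0$. Below, $n$ is large and $c>0$ depends only on $\delta$.

\medskip\noindent\textbf{Cutting at the diagonal:}
For $a\in[n]$, the sets
\[
I_a:=\{i:\ i\le a<\tau(i)\}\qquad\text{and}\qquad J_a:=\{i:\ \tau(i)\le a<i\}
\]
have the same cardinality $N_a$. Let $X_a$ and $Y_a$ be the lengths of the longest decreasing subsequences of
$\tau|_{I_a}$ and $\tau|_{J_a}$. We claim that
\begin{equation}\label{eq:cut}
\LDS(\tau)=\max_{a\in[n]}\,(X_a+Y_a).
\end{equation}
The inequality ``$\ge$'' follows by concatenation. Conversely, let $S$ be a nonempty decreasing subsequence,
and let $a$ be the maximum of $\min(i,\tau(i))$ over $S$, attained at $i_0$. Every $i\in S$ satisfies
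$\max(i,\tau(i))>a$. Indeed, $i>i_0$ gives $i>a$, while $i<i_0$ gives $\tau(i)>\tau(i_0)\ge a$, and for
$i=i_0$ we use $\tau(i_0)\ne i_0$. Hence $S\subseteq I_a\cup J_a$, which proves \eqref{eq:cut}.

Conjugating $\tau$ by a permutation that fixes each point of $[a]$ preserves $I_a$ and permutes the values in
$[n]\setminus[a]$ arbitrarily. Given $I_a$, the word $\tau|_{I_a}$ is therefore a uniform injection into
$[n]\setminus[a]$. So, given $N_a=\ell$, the variable $X_a$ has the law of $L_\ell$. The same holds for $Y_a$,
upon exchanging the roles of $[a]$ and its complement.

\medskip\noindent\textbf{Tail bounds:}
The variable $N_a$ is a Lipschitz function of $\tau$, with mean $a(n-a)/(n-1)$. This mean is largest at
$a_0:=\lfloor n/2\rfloor$, where it equals $n/4+O(1)$. With $\ell_\pm:=\lfloor(1\pm\delta)n/4\rfloor$,
Lemma~\ref{lem:conc} gives $\prob{N_a>\ell_+}\le e^{-cn}$ for every $a$, and $\prob{N_{a_0}<\ell_-}\le e^{-cn}$.
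Since $L_\ell$ is stochastically nondecreasing in $\ell$, we obtain from \eqref{eq:cut}:
\begin{align*}
\prob{\LDS(\tau)>2(1+\delta)\sqrt n}&\le n\,e^{-cn}+2n\,\prob{L_{\ell_+}>(1+\delta)\sqrt n},\\
\prob{\LDS(\tau)<2(1-\delta)\sqrt n}&\le e^{-cn}+2\,\prob{L_{\ell_-}<(1-\delta)\sqrt n}.
\end{align*}
As $(1\pm\delta)\sqrt{n/\ell_\pm}\to2\sqrt{1\pm\delta}$, both announced bounds follow from \eqref{eq:LDP}.

\medskip\noindent\textbf{Convergence:}
Conditioning on the cycle type of $\tau_n$ gives convergence in probability. The upper tail bound with
$\delta=1$, together with $\LDS(\tau_n)\le\check n+1$, shows that each conditional moment of
$\LDS(\tau_n)/(1+\sqrt{\check n})$ is bounded uniformly in $n$ and in the cycle type.
Convergence in every $L^q$ follows by uniform integrability.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BR01} J.~Baik and E.~M.~Rains.
The asymptotics of monotone subsequences of involutions.
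\emph{Duke Math. J.}, 109:205--281, 2001.

\bibitem{DZ95} J.-D.~Deuschel and O.~Zeitouni.
Limiting curves for i.i.d.\ records.
\emph{Ann. Probab.}, 23:852--878, 1995.

\bibitem{DZ99} J.-D.~Deuschel and O.~Zeitouni.
On increasing subsequences of i.i.d.\ samples.
\emph{Combin. Probab. Comput.}, 8:247--263, 1999.

\bibitem{D24} V.~Dubach.
A geometric approach to conjugation-invariant random permutations.
arXiv:2402.10116, 2024.

\bibitem{G74} C.~Greene.
An extension of Schensted's theorem.
\emph{Adv. Math.}, 14:254--265, 1974.

\bibitem{K18} M.~S.~Kammoun.
Monotonous subsequences and the descent process of invariant random permutations.
\emph{Electron. J. Probab.}, 23, 2018.

\bibitem{K23} M.~S.~Kammoun.
A note on monotone subsequences and the RS image of invariant random permutations with
macroscopic number of fixed points.
arXiv:2305.04787, 2023.

\bibitem{LS77} B.~F.~Logan and L.~A.~Shepp.
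A variational problem for random Young tableaux.
\emph{Adv. Math.}, 26:206--222, 1977.

\bibitem{M79} B.~Maurey.
Construction de suites sym\'etriques.
\emph{C. R. Acad. Sci. Paris S\'er. A-B}, 288:A679--A681, 1979.

\bibitem{McD89} C.~McDiarmid.
On the method of bounded differences.
In \emph{Surveys in Combinatorics, 1989}, pages 148--188. Cambridge University Press, 1989.

\bibitem{M11} P.-L.~M\'eliot.
Kerov's central limit theorem for Schur--Weyl and Gelfand measures.
In \emph{Proceedings of FPSAC 2011}, DMTCS, 2011.

\bibitem{R15} D.~Romik.
\emph{The Surprising Mathematics of Longest Increasing Subsequences}.
Cambridge University Press, 2015.

\bibitem{S98} T.~Sepp\"al\"ainen.
Large deviations for increasing sequences on the plane.
\emph{Probab. Theory Related Fields}, 112:221--244, 1998.

\bibitem{S23} J.~Sj\"ostrand.
Monotone subsequences in locally uniform random permutations.
\emph{Ann. Probab.}, 51:1502--1547, 2023.

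\bibitem{VK77} A.~M.~Vershik and S.~V.~Kerov.
Asymptotics of the Plancherel measure of the symmetric group and the limit form of Young tableaux.
\emph{Soviet Math. Dokl.}, 18:527--531, 1977.

\end{thebibliography}

\end{document}
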